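\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\rr{\mathbf r}
\def\sS{\mathbf s}
\def\tT{\mathbf t}
\def\ff{\mathbf f}
\def\aA{\mathbf a}
\def\cA{\mathcal A}
\def\cB{\mathcal B}

\begin{document}
\title{Homotopy theory and Gupta's problem on products of ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a free group, $R_1,\dots,R_n$ its normal subgroups and $\rr_1,\dots,\rr_n$ the corresponding ideals of $\Z[F]$. N.~Gupta asked for an identification of $F\cap(1+\rr_1\cdots\rr_n)$ in terms of the $R_i$. We show that for $n\geq3$ there is no answer of the classical kind: in general this subgroup cannot be obtained from $F,R_1,\dots,R_n$ by products, intersections, commutators, powers and isolators. We identify it instead with the kernel of a Hurewicz-type homomorphism to the homology of a fibre product of free groups. For three subgroups, the counterexample comes from the second homotopy group of a homotopy colimit of classifying spaces. When this homotopy group vanishes, we compute the generalized dimension quotient up to torsion.
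\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a free group. For a two-sided ideal $\aA$ of $\Z[F]$, consider the generalized dimension subgroup
$$D(F,\aA):=F\cap(1+\aA).$$
For a normal subgroup $R$ we write $\rr=(R-1)\Z[F]$, so that $\ff$ is the augmentation ideal. The isolator $\sqrt H$ of $H$ is the subgroup generated by the elements with a positive power in $H$. Several products of ideals have long been understood:
\begin{align*}
D(F,\rr^n)&=\gamma_n(R),& D(F,\rr\sS)&=(R\cap S)',\\
D(F,\rr\ff\rr)&=\gamma_3(R),& D(F,\ff\rr\ff)&=\sqrt{[R',F]}.
\end{align*}
These results are due to Magnus and Fox, Enright (see also \cite{BD}), C.~K.~Gupta \cite{CKG} and St\"ohr \cite{St}, respectively. By the solution of the Fox problem, due to Yunus and N.~Gupta, $D(F,\rr\ff^n)$ is the isolator of a product of commutators of the subgroups $R\cap\gamma_i(F)$. For surveys see \cite{Gupta}, \cite{M}.

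N.~Gupta asked for an analogous identification of $D(F,\rr_1\cdots\rr_n)$ in terms of subgroups of $F$, for all $n$ and in particular for $n=3$ \cite[Problem 11.29(a),(b)]{Kou}. The case $n=3$ is known as the three normal subgroup problem. The strongest result on it that we know is by Mikhailov and Passi \cite{MP}. For normal subgroups $R,S,T$ put
\begin{gather*}
A=R\cap S,\quad B=S\cap T,\quad C=R\cap T,\quad N=R\cap S\cap T,\\
I=[A'\cap B',C]\,(R\cap B')'\,(A'\cap T)'.
\end{gather*}
They prove that $D(F,\rr\sS\tT)=\sqrt I$ if $R\subseteq T$ and the third and fourth homology groups of $R/A$ are torsion.

The problem does not say which expressions are allowed, so we fix a class that includes all the answers above. Call a normal subgroup {\it expressible} through $R_1,\dots,R_n$ if it can be obtained from $F,R_1,\dots,R_n$ by finitely many of the following operations:
\begin{itemize}
\item passing from $H,L$ to $HL$, $H\cap L$ or $[H,L]$;
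\item passing from $H$ to $H^k=\langle h^k\mid h\in H\rangle$, $k\geq1$;
\item passing from $H$ to any normal subgroup between $H$ and $\sqrt H$.
\end{itemize}
Our main result is that, in this sense, Gupta's problem has a negative solution for every $n\geq 3$.

\begin{theorem}\label{main}
Let $F=F(x,y)$ and
$$R=\langle x\rangle^F,\quad S=\langle xy^{-1}\rangle^F,\quad T=\langle y\rangle^F.$$
For every $n\geq3$, the subgroup $D(F,\rr\sS\tT^{n-2})$ is not expressible through $R,S,T$.
\end{theorem}

The method resembles that of Ivanov, Mikhailov and Wu \cite{IMW}. They treat a symmetric sum of products of ideals by mapping the generalized dimension quotient into the kernel of a Hurewicz homomorphism, for a space assembled from classifying spaces. Their space is a homotopy colimit. For an ordered product of ideals we use a fibre product. The first step of the proof is the following identification, valid for arbitrary normal subgroups.

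\begin{theorem}\label{ident}
Let $R_1,\dots,R_n$, $n\geq2$, be normal subgroups of a free group $F$. With the convention $g_0=g_n=1$, put
\begin{align*}
\Pi&=\{(g_1,\dots,g_{n-1})\in F^{n-1}\mid g_{i-1}^{-1}g_i\in R_i,\ i=1,\dots,n\},\\
K&=\textstyle\bigcap_{i=1}^nD(F,\rr_1\cdots\widehat{\rr_i}\cdots\rr_n).
\end{align*}
\begin{enumerate}
\item There is a homomorphism $\theta:K\to H_{n-1}(\Pi)$ with kernel $D(F,\rr_1\cdots\rr_n)$.
\item For three subgroups $R,S,T$, one has $K=A'\cap B'\cap C'$. Let $\Pi=\Phi/\Omega$ be a free presentation, and let $\iota_A,\iota_B,\iota_C$ be homomorphisms from $A,B,C$ to $\Phi$ which lift $a\mapsto(a,1)$, $b\mapsto(1,b)$, $c\mapsto(c,c)$. Then
$$D(F,\rr\sS\tT)=\{w\in A'\cap B'\cap C'\mid \iota_B(w)\iota_A(w)\equiv\iota_C(w)\bmod[\Omega,\Phi]\}.$$
\end{enumerate}
\end{theorem}

For $n=2$, $\theta$ is the Hurewicz homomorphism $R_1\cap R_2\to H_1(R_1\cap R_2)$, and we recover Enright's theorem.

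The second step can be phrased in terms of the space of \cite{IMW}. This is the homotopy colimit $X$ of the classifying spaces of $F$, $F/R$, $F/S$, $F/T$, $F/RS$, $F/RT$, $F/ST$. By \cite{EM},
$$\pi_2(X)\simeq\frac{RS\cap TS}{CS}.$$
The three homomorphisms in theorem \ref{ident}(2) generate a subgroup $\Pi_0$ of $\Pi$, and $\Pi/\Pi_0\simeq\pi_2(X)$. An element $(r,t)\in\Pi$ acts on the two entries of a commutator by two different conjugations. In the example of theorem \ref{main}, $X\simeq S^2$, and the generator of $\pi_2(X)$ produces the elements
\begin{equation}\label{twisted}
[{}^{xy}u,{}^{xy}v]\,[{}^xu,{}^yv]^{-1}\,[{}^yu,{}^xv]^{-1}\,[u,v]\in D(F,\rr\sS\tT),\qquad u,v\in F'.
\end{equation}
Here ${}^gu=gug^{-1}$ and $[u,v]=uvu^{-1}v^{-1}$. The last step shows that no expressible subgroup can distinguish such elements from arbitrary elements of $F''$ in the way $\theta$ does.

The same method computes the part of $D(F,\rr\sS\tT)$ that does not come from $\pi_2(X)$. Put
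$$G=C/N,\qquad \cA=(A/N)_{ab}\otimes\Q,\qquad \cB=(B/N)_{ab}\otimes\Q.$$

\begin{theorem}\label{rational}
For any normal subgroups $R,S,T$ of a free group $F$, there is a normal subgroup $D_0$ with $I\subseteq D_0\subseteq D(F,\rr\sS\tT)$ such that $D_0/I$ is abelian and
\begin{align*}
(D_0/I)\otimes\Q\ \simeq\ \ &H_1(G,\Q)\otimes S^2(\cA\otimes\cB)\\
\oplus\ &H_2(G,\Q)\otimes\cA\otimes\cB\otimes(\cA\oplus\cB)\\
\oplus\ &H_3(G,\Q)\otimes(\Lambda^2\cA\oplus\Lambda^2\cB).
\end{align*}
If $\pi_2(X)=0$, then $D_0=D(F,\rr\sS\tT)$.
\end{theorem}

The condition $\pi_2(X)=0$ holds, for example, if one of the three subgroups contains another. For $R\subseteq T$ only the third summand survives, which turns the sufficient condition of \cite{MP} into a criterion. The role of the third homology in that case was discovered in \cite{MP}.

Theorem \ref{ident} is proved in section \ref{hur}, theorem \ref{main} in section \ref{neg}, and theorem \ref{rational} in section \ref{pos}. Section \ref{last} contains examples.

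\section{A Hurewicz homomorphism for fibre products}\label{hur}

\subsection{Triangular matrices}
Fix a basis $\mathcal X$ of $F$, and let $V$ be the free abelian group on $\mathcal X$. For a non-empty set $J=\{j_1<\dots<j_k\}\subseteq\{1,\dots,n\}$, put
$$E_J=\Z[F/R_{j_1}]\otimes V\otimes\Z[F/R_{j_2}]\otimes\dots\otimes V\otimes\Z[F/R_{j_k}].$$
Consider the ring of upper triangular $k\times k$ matrices whose $(p,q)$-entry lies in $E_{j_p,\dots,j_q}$. Entries are multiplied by using the product in their common group ring. Send $x\in\mathcal X$ to the matrix with the images of $x$ on the diagonal, $1\otimes x\otimes1$ just above the diagonal, and zeros elsewhere. This defines a representation of $\Z[F]$. Let $d_J:\Z[F]\to E_J$ be its upper right entry. Then
\begin{equation}\label{leibniz}
d_J(uv)=\sum_{p=1}^kd_{j_1,\dots,j_p}(u)\,d_{j_p,\dots,j_k}(v).
\end{equation}

The next lemma is a form of the Magnus--Lewin embedding (see \cite{Lewin}, \cite{Gupta}). We include a proof.

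\begin{lemma}\label{lewin}
An element $u\in\Z[F]$ lies in $\rr_1\cdots\rr_n$ if and only if $d_J(u)=0$ for all non-empty $J\subseteq\{1,\dots,n\}$.
\end{lemma}

\begin{proof}
We have $\rr_1\cdots\rr_n\subseteq\rr_{j_1}\cdots\rr_{j_k}$. An element of $\rr_{j_p}$ is represented by a triangular matrix with zero $p$th diagonal entry. The product of such matrices for $p=1,\dots,k$ is zero. This proves one implication.

We prove the converse by induction, the case $n=1$ being clear. Put $\aA=\rr_1\cdots\rr_{n-1}$ and $L=\Z[F]/\aA$. By induction, the maps $d_J$ with $n\notin J$ embed $L$ in a free abelian group. Since $\aA\subseteq\ff$, the group $L$ has a basis consisting of $1$ and some elements $l_i$. Choose lifts $v_i\in\Z[F]$ of the $l_i$.

Let $\delta:\Z[F]\to L\otimes V\otimes\Z[F]$ be the derivation with $\delta(x)=1\otimes x\otimes1$. There is a standard resolution of right $\Z[F]$-modules
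$$0\to L\otimes V\otimes\Z[F]\overset\partial\to L\otimes\Z[F]\to L\to0,$$
where $\partial(l\otimes x\otimes v)=lx\otimes v-l\otimes xv$, and we have $\partial\delta(u)=u\otimes1-1\otimes u$. The image of $\partial$ is
$$(1\otimes\aA)\oplus\bigoplus_i(l_i\otimes1-1\otimes v_i)\Z[F].$$
Hence $\delta|_{\aA}$ is a split monomorphism of right modules. It therefore induces a monomorphism
$$\bar\delta:\aA/\aA\rr_n\to L\otimes V\otimes\Z[F/R_n].$$
For $n\notin J$ we have $(d_J\otimes1\otimes1)\bar\delta=d_{J\cup\{n\}}$. So if all $d_J(u)$ vanish, then $u\in\aA$ and $\bar\delta(u)=0$, that is, $u\in\aA\rr_n$.
\end{proof}

\subsection{The homomorphism $\theta$}
Let $\Gamma$ be the wedge of circles indexed by $\mathcal X$. Let $Y$ be the covering of $\Gamma^{n-1}$ associated with the following right action of $F^{n-1}$ on $\prod_iF/R_i$:
$$(a_1,\dots,a_n)\cdot(g_1,\dots,g_{n-1})=(a_1g_1,\ g_1^{-1}a_2g_2,\ \dots,\ g_{n-1}^{-1}a_n).$$
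The stabilizer of $(1,\dots,1)$ is $\Pi$. Thus the component $Y_0$ of this vertex is a $K(\Pi,1)$ of dimension at most $n-1$, and $H_{n-1}(\Pi)$ is its group of cellular $(n-1)$-cycles.

We identify $C_{n-1}(Y)$ with $E_{1,\dots,n}$. The tensor $a_1\otimes x_1\otimes a_2\otimes\dots\otimes x_{n-1}\otimes a_n$ corresponds to the cube whose vertices are obtained by multiplying each $x_j$ into its left or its right neighbour. The boundary is $\sum_j\pm\partial_j$, where $\partial_j$ replaces $a_j\otimes x_j\otimes a_{j+1}$ by $a_jx_j\otimes a_{j+1}-a_j\otimes x_ja_{j+1}$.

Write $d=d_{1,\dots,n}$, and write $d_{\hat\jmath}$ for the map with the index $j$ omitted. Then
\begin{equation}\label{boundary}
\partial_jd(u)=d_{\widehat{j+1}}(u)-d_{\hat\jmath}(u),
\end{equation}
where in the first term the factor $a_j$ is read as $a_j\otimes1$, and in the second the factor $a_{j+1}$ is read as $1\otimes a_{j+1}$. Indeed, \eqref{boundary} holds for $u=x^{\pm1}$ by inspection. It is preserved under products by \eqref{leibniz}, because the two extra terms $\pm d_{1,\dots,j}(u)\otimes d_{j+1,\dots,n}(v)$ cancel.

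\begin{proof}[Proof of theorem \ref{ident}(1)]
Let $w\in K$. By lemma \ref{lewin}, $d_J(w-1)=0$ for all proper subsets $J$. By \eqref{boundary}, $d(w)=d(w-1)$ is a cycle. Every cell occurring in $d(w)$ comes from a factorization $w=a_1x_1a_2\cdots x_{n-1}a_n$ in $F$. Such a cell lies in the component of the vertex $(1,\dots,1,w)=(1,\dots,1)$.

We may therefore define $\theta(w)=d(w)\in H_{n-1}(\Pi)$. By \eqref{leibniz}, $\theta$ is a homomorphism. By lemma \ref{lewin}, its kernel is $D(F,\rr_1\cdots\rr_n)$.
\end{proof}

Geometrically, $d(w)$ is a cellular approximation of the simplex
$$(t_1\leq\dots\leq t_{n-1})\mapsto(w(t_1),\dots,w(t_{n-1})).$$
When all $R_i=F$, this is the simplex familiar from the work of Chen and Beilinson on iterated integrals.

\subsection{Three subgroups}\label{three}
Let $n=3$, so that $\Pi=\{(r,t)\in R\times T\mid r\equiv t\bmod S\}$. The case $n=2$ gives $K=A'\cap B'\cap C'$.

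\begin{proof}[Proof of theorem \ref{ident}(2)]
For $w\in K$, the element $\iota_B(w)\iota_A(w)\iota_C(w)^{-1}$ lies in $\Omega\cap\Phi'$. By Hopf's formula it defines a class in $H_2(\Pi)$. Two lifts of a homomorphism to a central extension agree on the commutator subgroup. So this class depends neither on the lifts nor on the presentation. We show that it is $\theta(w)$, for a suitable choice of orientation.

Take for $\Phi$ the fundamental group of the $1$-skeleton of $Y_0$. The Hopf isomorphism then sends a null-homotopic edge loop to the $2$-chain of a null-homotopy. For $w\in F$, let $\iota_A(w)$ and $\iota_B(w)$ be the loop $w$ in the first and in the second factor of $\Gamma\times\Gamma$. Let $\iota_C(w)$ be the staircase obtained by replacing each $x\in\mathcal X$ with $\iota_B(x)\iota_A(x)$.

In the universal cover $\tilde\Gamma\times\tilde\Gamma$, the loop $\iota_B(w)\iota_A(w)\iota_C(w)^{-1}$ bounds a unique chain $\sigma(w)\in C_1(\tilde\Gamma)\otimes C_1(\tilde\Gamma)$, a triangular array of squares. Let $\langle w\rangle\in C_1(\tilde\Gamma)$ be the path from $1$ to $w$. The triangle of $uv$ consists of the triangles of $u$ and $v$ and a rectangle. Hence
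\begin{equation}\label{sigma}
\sigma(x)=0\quad(x\in\mathcal X),\qquad\sigma(uv)=\sigma(u)+(u,u)\sigma(v)+\langle u\rangle\otimes u\langle v\rangle.
\end{equation}
Project $\sigma(w)$ to $Y$, sending the base point to $(1,1,w)$. Then \eqref{sigma} becomes \eqref{leibniz}, so the projection is $d(w)$.
\end{proof}

In particular, \eqref{sigma} shows that for $u,v\in N$ the class $\theta([u,v])$ is the image of
\begin{equation}\label{comm}
u\otimes v-v\otimes u\in A_{ab}\otimes B_{ab}=H_2(A\times B)
\end{equation}
in $H_2(\Pi)$.

Put $\Pi_0=\{(ac,bc)\mid a\in A,\ b\in B,\ c\in C\}$. The map $(r,t)\mapsto rS$ sends $\Pi$ onto $(RS\cap TS)/S$ with kernel $A\times B$, and $\Pi_0$ is the preimage of $CS/S$. Therefore
$$\Pi/\Pi_0\simeq(RS\cap TS)/CS\simeq\pi_2(X).$$
The Hopf formula construction above can also be carried out in $\Pi_0$. It gives a map $\theta_0:K\to H_2(\Pi_0)$ through which $\theta$ factors.

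\section{Proof of theorem \ref{main}}\label{neg}

In this section $F,R,S,T$ are as in theorem \ref{main}. Then $A=B=C=N=F'$ and $K=N'$.

\subsection{The kernel of $\theta$}
The module $M=N_{ab}$ is free of rank one over $\Z[F_{ab}]=\Z[x^{\pm1},y^{\pm1}]$, with generator $[x,y]$. So we can identify
$$M\otimes M=\Z[x_1^{\pm1},y_1^{\pm1},x_2^{\pm1},y_2^{\pm1}].$$
The map $[u,v]\mapsto u\otimes v-v\otimes u$ identifies $N'/\gamma_3(N)$ with the group of polynomials that change sign under the interchange $\tau$ of the two indices.

The group $\Pi$ is an extension of $N\times N$ by the infinite cyclic group generated by $(x,y)$. By the Wang sequence, $(M\otimes M)/(x_1y_2-1)$ embeds in $H_2(\Pi)$. Theorem \ref{ident} and \eqref{comm} now give the following.

\begin{proposition}\label{divisor}
We have $\gamma_3(N)\subseteq D(F,\rr\sS\tT)\subseteq N'$. An element of $N'$ lies in $D(F,\rr\sS\tT)$ if and only if its polynomial is divisible by $x_1y_2-1$.
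\end{proposition}

The element \eqref{twisted} has the polynomial $(x_1y_2-1)(y_1x_2-1)(u\otimes v-v\otimes u)$. The next lemma provides similar elements for longer products.

\begin{lemma}\label{nontrivial}
For every $j\geq1$, the subgroup $D(F,\rr\sS\tT^j)$ is not contained in $\gamma_3(N)$.
\end{lemma}

\begin{proof}
Put $\aA=\rr\sS\tT^j$ and $W=N\cap\gamma_j(T)$. The image of $W$ in $M$ contains $(y-1)^jM$, so it is non-zero. We have $W-1\subseteq\rr\cap\sS\cap\tT^j$. Hence a product of three elements of $W-1$ lies in $\aA$, and there is a homomorphism
$$\varphi:W_{ab}\otimes W_{ab}\to\Z[F]/\aA,\qquad u\otimes v\mapsto(u-1)(v-1).$$
The group $F\times F$ acts on the source by conjugation. For $(r,t)\in\Pi$ we have $r-1\in\rr$ and $r^{-1}t-1\in\sS$, so
$$r(u-1)r^{-1}t(v-1)t^{-1}\equiv(u-1)(v-1)t^{-1}\pmod\aA.$$
Thus $\varphi((r,t)\xi)=\varphi(\xi)t^{-1}$. Since $(u-1)(v-1)\in\rr\sS$, it follows that $\varphi$ vanishes on
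$$\mathcal N=\Delta(\Pi)^j(W_{ab}\otimes W_{ab}),$$
where $\Delta(\Pi)$ is the augmentation ideal. The subgroup $\Pi$ contains $(F\times F)'$ and is therefore normal. Hence $\mathcal N$ is an $F\times F$-submodule.

Choose $u\in W\setminus N'$. Put $\eta=u\otimes{}^xu$, $\rho=(x,y)$, $\rho'=(y,x)$ and
$$\xi=(\rho'-1)^j(\rho-1)^j\eta.$$
Both $\xi$ and $\tau\xi=(\rho-1)^j(\rho'-1)^j\tau\eta$ lie in $\mathcal N$. Write $\xi=\sum_i\pm u_i\otimes v_i$ with $u_i,v_i\in W$, and put $w=\prod_i[u_i,v_i]^{\pm1}$. Modulo $\aA$ we have
$$w-1\equiv\varphi(\xi)-\varphi(\tau\xi)=0.$$
On the other hand, the polynomial of $w$ is
$$(x_1y_2-1)^j(y_1x_2-1)^j(x_2-x_1)(u\otimes u)\neq0.$$
So $w\notin\gamma_3(N)$.
\end{proof}

\subsection{Four types of normal subgroups}
Call an operator $\Psi$ on normal subgroups of $F$ {\it admissible} if it is a composition of operators of the following two kinds:
$$W\mapsto W^k\quad(k\geq1),\qquad W\mapsto[W,L]\quad(L\lhd F,\ L\not\subseteq N).$$
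An admissible operator preserves inclusions and satisfies $\Psi(W)\subseteq W$. Consequently
\begin{equation}\label{directed}
\Psi\Psi'(W)\subseteq\Psi(W)\cap\Psi'(W).
\end{equation}
We say that a normal subgroup $H$ has
\begin{itemize}
\item type 0 if $\Psi(N)\subseteq H\not\subseteq N$ for some admissible $\Psi$;
\item type 1 if $\Psi(N)\subseteq H\subseteq N$ for some admissible $\Psi$;
\item type 2 if $\Psi(\Psi_1(N)')\subseteq H\subseteq N'$ for some admissible $\Psi,\Psi_1$;
\item type 3 if $H\subseteq\gamma_3(N)$.
\end{itemize}
Note that a subgroup of type 0 or 1 also satisfies the lower bound required for type 2.

\begin{lemma}\label{types}
Every subgroup expressible through $R,S,T$ has one of the four types.
\end{lemma}

\begin{proof}
The subgroups $F,R,S,T$ have type 0. Let $H$ and $L$ have types $i\leq j$.

The product $HL$ has type $i$.

If $j\leq1$, then $H\cap L$ contains some $\Psi(N)$ by \eqref{directed}, so it has type 0 or 1. If $j=2$, we use the inclusion
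$$\Psi\Psi'\big((\Psi_1\Psi_1'(N))'\big)\subseteq\Psi(\Psi_1(N)')\cap\Psi'(\Psi_1'(N)')$$
to see that $H\cap L$ has type 2. If $j=3$, then $H\cap L$ has type 3.

Now consider $[H,L]$. If $i=0$, then $W\mapsto[W,H]$ is admissible and $[H,L]\subseteq L\cap N$. Hence $[H,L]$ has type $\max(j,1)$. If $i=j=1$, then $H\cap L$ contains some $\Psi(N)$, so $[H,L]$ has type 2. In the remaining cases $H\subseteq N$ and $L\subseteq N'$, so $[H,L]$ has type 3.

The subgroup $H^k$ has the same type as $H$. For type 0, this uses that $F/N$ is torsion-free. Finally, the groups $F/N$, $F/N'$ and $F/\gamma_3(N)$ are torsion-free. So any normal subgroup between $H$ and $\sqrt H$ has the same type as $H$.
\end{proof}

\begin{lemma}\label{generic}
A subgroup of type 0, 1 or 2 is not contained in $D(F,\rr\sS\tT)$.
\end{lemma}

\begin{proof}
Such a subgroup contains some $\Psi(\Psi_1(N)')$. The image of $\Psi_1(N)$ in $M$ is a non-zero ideal, since it contains a product of positive integers and elements $g-1$ with $1\neq g\in F_{ab}$. Let $h$ be a non-zero element of this ideal. Taking the commutator of lifts of $h$ and $xh$, we find an element of $\Psi_1(N)'$ with the polynomial
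$$h(x_1,y_1)h(x_2,y_2)(x_2-x_1).$$
Each of the operators composing $\Psi$ lets us multiply the polynomial by a positive integer or by an element
$$(x_1x_2)^k(y_1y_2)^l-1,\qquad(k,l)\neq(0,0).$$
None of these factors vanishes under the substitution $y_2=x_1^{-1}$. So the resulting polynomial is not divisible by $x_1y_2-1$, and proposition \ref{divisor} applies.
\end{proof}

\subsection{End of the proof}
The subgroup $D(F,\rr\sS\tT^{n-2})$ lies in $D(F,\rr\sS\tT)$. By lemma \ref{generic}, it does not have type 0, 1 or 2. By lemma \ref{nontrivial}, it does not have type 3. By lemma \ref{types}, it is not expressible.\ \ $\Box$

\section{Proof of theorem \ref{rational}}\label{pos}

Now $R,S,T$ are arbitrary. We put $D_0={\rm Ker}(\theta_0)$. Then $D_0\subseteq D(F,\rr\sS\tT)$, with equality if $\pi_2(X)=0$, because in that case $\Pi_0=\Pi$. We have $I\subseteq K$, and $K/I$ is abelian since $[K,K]\subseteq[A'\cap B',C]$. All chains and homology groups in this section are rational. This does not change ${\rm Ker}(\theta_0)$, because $\Pi_0$ has a two-dimensional classifying space and so its integral second homology is torsion-free.

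\subsection{Chains on Cayley graphs}
We have $C\cap AB\subseteq C\cap S=N$. So the free groups $C$, $AC$, $BC$, $ABC$ map onto $G$ with kernels $N$, $A$, $B$, $AB$. Choose bases of these four groups, and let $P$, $P_A$, $P_B$, $P_{AB}$ be the modules of $1$-chains of the corresponding Cayley graphs of $G$. They are free $\Q[G]$-modules, and the inclusions of groups induce maps between them. Their submodules of cycles are the rational abelianizations of $N$, $A$, $B$, $AB$.

Put $M=N_{ab}\otimes\Q\subseteq P$, and write $m(w)\in M$ for the class of $w\in N$. Let $M_A$ and $M_B$ be the kernels of $P\to P_A$ and $P\to P_B$. They lie in $M$ and are spanned by the classes of $N\cap A'=A'\cap T$ and $N\cap B'=R\cap B'$. The submodule $U=M_A\cap M_B$ is spanned by the classes of $A'\cap B'$.

For $w\in C$, form the chain $\sigma(w)$ of \eqref{sigma} using the basis of $C$, and regard it as an element of $(P\otimes P)_G$. The group $\Pi_0$ is the fibre product of $AC$ and $BC$ over $G$. Hence the product of their Cayley graphs, divided by $G$, is a $K(\Pi_0,1)$ with $2$-chains $(P_A\otimes P_B)_G$. Pushing the triangle and the staircase of section \ref{three} forward to this complex, we see that
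\begin{equation}\label{theta0}
\theta_0(w)\ \text{ is the image of }\sigma(w)\text{ in }(P_A\otimes P_B)_G,\qquad w\in K.
\end{equation}
By \eqref{sigma}, $\theta_0$ is a homomorphism, as $m(w)$ maps to zero in $P_A$ for $w\in K$. Its construction is natural under conjugation by $F$, so $D_0$ is normal.

Let $\tau$ interchange the tensor factors. Write $p\wedge q=p\otimes q-q\otimes p$, and view $\Lambda^2P$ as a summand of $P\otimes P$. Let
$$\partial:(P\otimes P)_G\to(\Q[G]\otimes P)_G=P$$
be minus the boundary in the first factor. Its image lies in $\Delta P$, where $\Delta$ is the augmentation ideal of $\Q[G]$. By \eqref{sigma}, both
$$w\mapsto\sigma(w)+\tau\sigma(w)-\langle w\rangle\otimes\langle w\rangle\qquad\text{and}\qquad w\mapsto\partial\sigma(w)-\langle w\rangle$$
are homomorphisms from $C$ to abelian groups, so they vanish on $C'$. For $w\in N\cap C'$ we therefore have
$$\lambda(w):=\sigma(w)-\tfrac12m(w)\otimes m(w)\in(\Lambda^2P)_G,\qquad\partial\lambda(w)=m(w).$$
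Again by \eqref{sigma},
\begin{align}
\lambda(ww')&=\lambda(w)+\lambda(w')+\tfrac12m(w)\wedge m(w'),&&w,w'\in N\cap C',\label{l1}\\
\lambda([g,w])&=\langle g\rangle\wedge gm(w)+\tfrac12m(w)\wedge gm(w),&&g\in C,\ w\in N.\label{l2}
\end{align}
In particular, $\lambda([u,v])=m(u)\wedge m(v)$ for $u,v\in N$.

The injectivity in the next lemma is the rational content of St\"ohr's theorem \cite{St}.

\begin{lemma}\label{exact}
The sequence $0\to(\Lambda^2M)_G\to(\Lambda^2P)_G\overset\partial\to P$ is exact.
\end{lemma}

\begin{proof}
Let $\Gamma_C$ be the Cayley graph of $G$ associated with $C$. The interchange of the factors of $\Gamma_C\times\Gamma_C$ acts on $2$-chains by $-\tau$. So the kernel of $\partial$ on $(\Lambda^2P)_G$ is the invariant part of $H_2((\Gamma_C\times\Gamma_C)/G)$.

The invariant part of the Cartan--Leray spectral sequence has three rows: $H_*(G)$, $H_*(G,M)$ and $H_*(G,\Lambda^2M)$. The projection to the first factor identifies the two lower rows with the spectral sequence of $\Gamma_C\to\Gamma_C/G$. As $\Gamma_C/G$ is a graph, $d^2:H_{j+2}(G)\to H_j(G,M)$ is injective for $j=0$ and bijective for $j\geq1$. Hence the two lower rows contribute nothing in total degree $2$ and support no other differentials. What remains in degree $2$ is $H_0(G,\Lambda^2M)$.
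\end{proof}

\subsection{Reduction to a homology group}
Let $\mathcal W$ be the image of $\Lambda^2P$ in $P_A\otimes P_B$.

\begin{proposition}\label{reduction}
We have $I\subseteq D_0$ and $(D_0/I)\otimes\Q\simeq H_1\big(G,(P_A\otimes P_B)/\mathcal W\big)$.
\end{proposition}

\begin{proof}
Put $\mathcal Z=\{z\in(\Lambda^2P)_G\mid\partial z\in U\}$. With the multiplication
$$z*z'=z+z'+\tfrac12\partial z\wedge\partial z',$$
this is a uniquely divisible nilpotent group of class at most two. By \eqref{l1} and \eqref{l2}, $\lambda$ induces a homomorphism $K/[N',C]\to\mathcal Z$.

We claim that this homomorphism is a rationalization. On the central subgroup $N'/[N',C]=(\Lambda^2N_{ab})_G$, it induces a rational isomorphism onto ${\rm Ker}(\partial)$ by lemma \ref{exact}. The quotient $K/N'$ is the intersection of the kernels of the maps from $N_{ab}$ to $A_{ab}$, $B_{ab}$ and $C_{ab}$. Since $P/\Delta P=C_{ab}\otimes\Q$, this gives $(K/N')\otimes\Q=U\cap\Delta P$. The latter space contains $\partial\mathcal Z$, and it is contained in $\partial\mathcal Z$ because $\partial\lambda=m$. The claim follows.

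Choosing a basis of $P$ adapted to the two subspaces $M_A$ and $M_B$, we see that the kernel of $\Lambda^2P\to\mathcal W$ is
$$O=U\wedge P+\Lambda^2M_A+\Lambda^2M_B.$$
Its image $\bar O$ in $(\Lambda^2P)_G$ lies in $\mathcal Z$. By \eqref{l2}, $\lambda(I)\subseteq\bar O$.

Moreover, $\lambda(I)$ spans $\bar O$. The subgroups $(A'\cap T)'$ and $(R\cap B')'$ give $\Lambda^2M_A$ and $\Lambda^2M_B$. Formula \eqref{l2} with $w\in A'\cap B'$ and $g\in N$ gives $U\wedge M$. With arbitrary $g\in C$ it then gives $U\wedge P$, since the paths $\langle g\rangle$ span $P$.

The isolator of a subgroup of $\mathcal Z$ is a rational subspace, so the isolator of $\lambda(I)$ is $\bar O$. As $[N',C]\subseteq I$, we obtain
$$(K/I)\otimes\Q\simeq\mathcal Z/\bar O\subseteq\mathcal W_G.$$
By \eqref{theta0}, $\theta_0$ corresponds to the restriction of $\mathcal W_G\to(P_A\otimes P_B)_G$. In particular, $I\subseteq D_0$.

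Suppose that $z\in(\Lambda^2P)_G$ maps to zero in $(P_A\otimes P_B)_G$. Taking the boundary in each of the two factors shows that $\partial z$ maps to zero in $P_B$ and in $P_A$. Thus $z\in\mathcal Z$. Consequently $(D_0/I)\otimes\Q$ is the whole kernel of $\mathcal W_G\to(P_A\otimes P_B)_G$. Since $P_A\otimes P_B$ is a free module, this kernel is the stated homology group.
\end{proof}

\subsection{Computation of the homology group}
Let $P_1\subseteq P_A$, $P_2\subseteq P_B$ and $P_3\subseteq P_{AB}$ be the images of $P$. We have $AB/N=A/N\times B/N$, and $C$ centralizes this group. Comparing the modules of cycles, we get
$$P_A/P_1=\cA,\qquad P_B/P_2=\cB,\qquad P_{AB}/P_3=\cA\oplus\cB,$$
all with trivial action of $G$. Put $\bar P=P/(M_A+M_B)$.

\begin{lemma}\label{split}
The map $\bar P\to P_3$ is a split epimorphism whose kernel is the trivial module $\cA\otimes\cB$.
\end{lemma}

\begin{proof}
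The kernel is the rationalization of
$$\frac{N\cap(AB)'}{(N\cap A')(N\cap B')}.$$
Note that $[N,AB]$ lies in the denominator. By Hopf's formula, this quotient is
$$H_2(A/N\times B/N)\big/\big(H_2(A/N)\oplus H_2(B/N)\big),$$
which is $\cA\otimes\cB$ by the K\"unneth formula.

The map $P_A\oplus P_B\to P_{AB}$ is onto, because $AC$ and $BC$ generate $ABC$. It commutes with the projections to $\cA\oplus\cB$. Since $P_{AB}$ is free, the map has a section, and this section sends $P_3$ into $P_1\oplus P_2$. Composing with the sum of the projections $P_1\to\bar P$ and $P_2\to\bar P$ gives the required splitting.
\end{proof}

Put $\mathcal E=(P_A\otimes P_B)/(P_1\otimes P_2)$ and $\mathcal E'=S^2P_{AB}/S^2P_3$. Observe that $(P_1\otimes P_2)/\mathcal W=S^2\bar P$. The multiplication $P_A\otimes P_B\to S^2P_{AB}$ induces a map of short exact sequences
\begin{equation}\label{ses}
\begin{array}{ccccccccc}
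0&\to&S^2\bar P&\to&(P_A\otimes P_B)/\mathcal W&\to&\mathcal E&\to&0\\
&&\downarrow&&\downarrow&&\downarrow\\
0&\to&S^2P_3&\to&S^2P_{AB}&\to&\mathcal E'&\to&0.
\end{array}
\end{equation}
The right vertical map extends to a map of the Koszul sequences
$$
\begin{array}{ccccccccc}
0&\to&\mathcal E&\to&(\cA\otimes P_B)\oplus(P_A\otimes\cB)&\to&\cA\otimes\cB&\to&0\\
&&\downarrow&&\downarrow&&\downarrow\\
0&\to&\mathcal E'&\to&P_{AB}\otimes(\cA\oplus\cB)&\to&\Lambda^2(\cA\oplus\cB)&\to&0.
\end{array}
$$
In the second diagram the middle terms are free modules. Up to sign, its right vertical map is the inclusion of the summand $\cA\otimes\cB$. So for $j\geq1$ the map $H_j(G,\mathcal E)\to H_j(G,\mathcal E')$ is the inclusion
$$H_{j+1}(G)\otimes\cA\otimes\cB\hookrightarrow H_{j+1}(G)\otimes\Lambda^2(\cA\oplus\cB).$$

The module $S^2P_{AB}$ is projective, being a summand of $P_{AB}\otimes P_{AB}$. Hence the connecting maps $H_j(G,\mathcal E')\to H_{j-1}(G,S^2P_3)$ are injective for $j\geq1$ and bijective for $j\geq2$. It follows that the connecting maps of the upper row of \eqref{ses} are injective, and so
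$$H_1\big(G,(P_A\otimes P_B)/\mathcal W\big)\simeq H_1(G,S^2\bar P)\big/H_2(G,\mathcal E).$$

By lemma \ref{split},
$$S^2\bar P\simeq S^2(\cA\otimes\cB)\oplus(\cA\otimes\cB\otimes P_3)\oplus S^2P_3.$$
The first homology groups of the three summands are
$$H_1(G)\otimes S^2(\cA\otimes\cB),\quad H_2(G)\otimes\cA\otimes\cB\otimes(\cA\oplus\cB),\quad H_3(G)\otimes\Lambda^2(\cA\oplus\cB).$$
The subspace $H_2(G,\mathcal E)$ projects isomorphically onto the part $H_3(G)\otimes\cA\otimes\cB$ of the third one. Together with proposition \ref{reduction}, this proves theorem \ref{rational}.\ \ $\Box$

\section{Consequences and examples}\label{last}

\subsection{When the answer is an isolator}
By Higman's theorem, $F/H'$ is torsion-free for every normal subgroup $H$ of $F$ (see \cite{Gupta}). Hence $F/K$ is torsion-free, and $\sqrt I/I$ is the torsion subgroup of $K/I$. The group $K/D(F,\rr\sS\tT)$ is also torsion-free, since it embeds in $H_2(\Pi)$. Thus $\sqrt I\subseteq D(F,\rr\sS\tT)$, and theorem \ref{rational} has the following consequence.

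\begin{corollary}
Suppose that $RS\cap TS=(R\cap T)S$. Then $D(F,\rr\sS\tT)=\sqrt I$ if and only if the three summands in theorem \ref{rational} vanish. In particular, for $R\subseteq T$,
$$\frac{D(F,\rr\sS\tT)}{I}\otimes\Q\simeq H_3\Big(\frac R{R\cap S},\Q\Big)\otimes\Lambda^2\Big(\frac{S\cap T}{(R\cap S)(S\cap T)'}\otimes\Q\Big).$$
\end{corollary}

So the hypothesis on the fourth homology in \cite{MP} can be removed. The following examples show that the other two hypotheses cannot. In each of them $N=F'$.

\begin{enumerate}
\item Let $F$ have rank $5$. Let $R$ and $S$ be the preimages of the two summands of $F_{ab}=\Z^3\oplus\Z^2$, and let $T=F$. Then $G=\Z^3$, $\cA=0$ and $\cB=\Q^2$. Hence $D(F,\rr\sS\ff)/I$ has rank one.
\item Let $F=F(a,b,c)$, with $R=\langle a,c\rangle^F$, $S=\langle a,b\rangle^F$ and $T=\langle b,c\rangle^F$. Then $\pi_2(X)=0$, $G=\Z$ and $\cA=\cB=\Q$. Again $D(F,\rr\sS\tT)/I$ has rank one, although $G$ has no homology above degree one.
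\item For the triple of theorem \ref{main}, $G=1$ and $D_0=I=\gamma_3(F')$. By proposition \ref{divisor}, $D(F,\rr\sS\tT)/I$ is free abelian of infinite rank. The whole of this quotient is due to $\pi_2(X)=\Z$.
\end{enumerate}

\subsection{What is not determined}
Theorem \ref{ident} is an exact membership criterion for all $n$, but it does not list generators. Theorem \ref{rational} does not describe the torsion subgroup $\sqrt I/I$. When $\pi_2(X)\neq0$, we know in general only that $D(F,\rr\sS\tT)/D_0$ is the intersection of $\theta_0(K)$ with the kernel of $H_2(\Pi_0)\to H_2(\Pi)$. The other parts of \cite[Problem 11.29]{Kou}, which concern sums of ideals, are not treated here.

\end{document}
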